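\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\K}{\mathbf K}
\newcommand{\Sc}{\mathbf S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Uncertainty principles and flat Finsler manifolds]{Extremals of sharp uncertainty principles and complete flat Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Krist\'aly and Zhao proved that an extremal in the sharp Heisenberg-Pauli-Weyl or Caffarelli-Kohn-Nirenberg inequality forces a Finslerian Cartan-Hadamard manifold with $\Sc\le0$ to be reversible with $\K=\Sc=0$. They assume that the pole maximizes the reversibility and minimizes the integral of distortion. We show that in every dimension the second assumption is redundant and the first cannot be dropped. In dimension two we identify the spaces as the \emph{normed planes}. In fact, \emph{every complete reversible Finsler surface with zero flag curvature is locally Minkowskian}, with no condition on the Cartan tensor or on the $S$-curvature. Without reversibility this is false: on each $\R^n$, $n\ge2$, we construct complete non-Berwald metrics with $\K=0$ and $\Sc_{BH}=0$.
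\end{abstract}
\maketitle

\section{Introduction}

Let $p,q\in\R$ and $n\in\mathbb N$ satisfy one of the conditions
\begin{equation}\label{range}
\text{(I)}\ \ p=2,\ q=0,\ n\ge2;\qquad\quad \text{(II)}\ \ 0<q<2<p,\ \ 2<n<\frac{2(p-q)}{p-2}.
\end{equation}
Every $u\in C_0^\infty(\R^n)$ then obeys
\begin{equation}\label{eucl}
\left(\int_{\R^n}|\nabla u|^2dx\right)\left(\int_{\R^n}\frac{|u|^{2p-2}}{|x|^{2q-2}}dx\right)\ge\frac{(n-q)^2}{p^2}\left(\int_{\R^n}\frac{|u|^p}{|x|^q}dx\right)^2 .
\end{equation}
This is the Heisenberg-Pauli-Weyl principle in case (I) and the Caffarelli-Kohn-Nirenberg inequality in case (II). Equality holds for $e^{-|x|^2}$ and for $(1+|x|^{2-q})^{\frac1{2-p}}$, respectively.

Krist\'aly \cite{K} showed that \eqref{eucl} persists on Riemannian Cartan-Hadamard manifolds and that only $\R^n$ carries positive extremals. The Finslerian theory is due to Huang, Krist\'aly and Zhao \cite{HKZ}. Let $(M,F,d\m)$ be an $n$-dimensional Finsler manifold with a smooth positive measure, flag curvature $\K$ and $S$-curvature $\Sc$. It is called \emph{Cartan-Hadamard} when it is forward complete and simply connected and $\K\le0$. With $\rho_x=d_F(x,\cdot)$, put
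\[
J^{\max}_{p,q}(x,u):=\frac{\left(\int_M\max\{F^{*2}(\pm du)\}\,d\m\right)\left(\int_M|u|^{2p-2}\rho_x^{2-2q}\,d\m\right)}{\left(\int_M|u|^p\rho_x^{-q}\,d\m\right)^2}.
\]
By \cite[Theorem 1.1]{HKZ}, one has $J^{\max}_{p,q}\ge(n-q)^2/p^2$ on Cartan-Hadamard manifolds with $\Sc\le0$. As in that paper, an \emph{extremal at $x$} is a nonzero function, not necessarily of compact support, which realizes equality with pole $x$. The equality case is settled there for poles $x_0$ such that
\begin{gather}
\lambda_F(x_0)=\lambda_F(M),\tag{R}\label{R}\\
\mathscr L_\m(x_0)=\inf_{x\in M}\mathscr L_\m(x).\tag{V}\label{V}
\end{gather}
Here $\lambda_F$ is the reversibility and $\mathscr L_\m$ is the integral of distortion (see Section \ref{prelim}). Under \eqref{R} and \eqref{V}, an extremal at $x_0$ exists exactly when $F$ is reversible, $\K=\Sc=0$, and $d\m$ is a constant multiple of the Busemann-Hausdorff measure $d\m_{BH}$.

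Two questions remain. Are \eqref{R} and \eqref{V} needed? And is the space Minkowskian, as the Riemannian case suggests? The second is raised in \cite[Remark 1.2 and Section 6.2]{HKZ}, where it is observed that all known \emph{forward complete} or \emph{reversible} examples with $\K=\Sc_{BH}=0$ are locally Minkowskian.

The recent $L^p$-extension by Li and Xia \cite{LX} retains both hypotheses and leaves the structure of the equality spaces open. In related rigidity theorems, Han and Xu \cite{HX} obtain a volume cone, while Krist\'aly \cite{K26} reaches a Minkowski space when the metric is assumed to be Berwald. A complete metric with $\K=0$ is known to be locally Minkowskian in the following cases:
\begin{itemize}
\item the Cartan tensor and its vertical derivative are bounded (Akbar-Zadeh \cite{AZ});
\item the metric is of Randers type (Shen \cite{Sh03});
\item the metric is reversible and projectively flat (Shen \cite{ShP}; see Li and Zhao \cite{LZ} for the non-reversible case).
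\end{itemize}

Our main theorem answers the first question in all dimensions, and the second for surfaces.

\begin{theorem}\label{main}
Let $p,q,n$ satisfy \eqref{range}, let $(M,F,d\m)$ be an $n$-dimensional Cartan-Hadamard manifold with $\Sc\le0$, and let $x_0\in M$. Consider the statements:
\begin{itemize}
\item[(a)] there is an extremal at $x_0$;
\item[(b)] there is an extremal at every $x\in M$;
\item[(c)] $F$ is reversible, $\K=0$, $\Sc=0$, and $d\m$ is a constant multiple of $d\m_{BH}$;
\item[(d)] $(M,F,d\m)$ is isometric to a reversible Minkowski space with a constant multiple of the Lebesgue measure.
\end{itemize}
The following hold.
\begin{itemize}
\item[(i)] Statements {\rm(b)} and {\rm(c)} are equivalent. Under \eqref{R} alone, they are equivalent to {\rm(a)}.
\item[(ii)] If $n=2$, then {\rm(c)} is equivalent to {\rm(d)}.
\item[(iii)] Without \eqref{R}, statement {\rm(a)} implies none of the others. This is so for all $p,q,n$ in \eqref{range}, even when $d\m=d\m_{BH}$ and $\K=\Sc=0$.
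\end{itemize}
\end{theorem}

Part (i) needs only a short addition to \cite{HKZ}. Parts (ii) and (iii) rest on two geometric results, the first of which involves no measure.

\begin{theorem}\label{rigid}
The universal cover of a complete reversible Finsler surface with $\K=0$ is isometric to a Minkowski plane.
\end{theorem}

This is the flat counterpart of Bryant's theorem \cite{Br} that a reversible Finsler metric on $S^2$ with $\K=1$ is Riemannian (see Kim and Min \cite{KM} for higher dimensions). The second result shows that reversibility is essential, and gives a negative answer to the forward complete half of the question in \cite{HKZ}. Let
\[
h(x,b):=\frac{\sqrt{(1+|x|^2)|b|^2-\la x,b\ra^2}}{1+|x|^2},\qquad x,b\in\R^n,
\]
be the round metric of a hemisphere in central projection.

\begin{theorem}\label{example}
Let $n\ge2$ and let $A$ be a skew-symmetric $n\times n$ matrix with operator norm $0<\|A\|\le\frac14$. The relation
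\begin{equation}\label{defF}
F\big(x,\,b+h(x,b)Ax\big)=|b|
\end{equation}
defines a real-analytic Finsler metric on $\R^n$ with the following properties:
\begin{itemize}
\item[(i)] $F$ is forward and backward complete, $\K=0$, $d\m_{BH}=dx$ and $\Sc_{BH}=0$;
\item[(ii)] $F$ is neither reversible nor Berwald, so it is not locally Minkowskian;
\item[(iii)] $\rho_{\mathbf 0}(x)=|x|$, and $F^*(\pm d\rho_{\mathbf 0})=1$ on $\R^n\setminus\{\mathbf 0\}$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) We do not know whether (c) implies (d) when $n\ge3$. Theorem \ref{example} shows that a proof would have to use reversibility.

(ii) Theorem \ref{rigid} is proved by combining an energy identity of Pestov type with a logarithmic cut-off. Our use of a Hilbert transform and its commutator is modelled on Pestov and Uhlmann \cite{PU}, although here the transform acts along geodesics. The argument was suggested by the rigidity theorem of LeBrun and Mason \cite{LM} for Zoll projective structures on $\R P^2$, which we do not use. A description of flat Finsler surfaces by planar oscillators, similar to \eqref{ode} below, appears in the construction of Landsberg surfaces by Li and Liu \cite{LL}.

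(iii) With $|b|$ in place of $h(x,b)$, relation \eqref{defF} is the Zermelo navigation \cite{BRS} that produces Shen's incomplete rotating metric \cite{Sh03}. The factor $h$ keeps the wind bounded without creating curvature.
\end{remark}

Section \ref{prelim} collects the background. Theorem \ref{rigid} is proved in Section \ref{surf} and Theorem \ref{main} in Section \ref{extr}. The metrics \eqref{defF} are studied in the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{Elements from Finsler geometry}
Our references are \cite{BCS,ShS,ShL}. Manifolds are connected, and Finsler metrics are smooth and strongly convex off the zero section. We write $g_y$ for the fundamental tensor and $F^*$ for the dual metric. The indicatrix and the unit ball in $T_xM$ are $S_xM$ and $B_xM$. The reversibility is
\[
\lambda_F(x)=\sup_{y\in S_xM}F(x,-y),\qquad \lambda_F(M)=\sup_{x\in M}\lambda_F(x).
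\]

Geodesics solve $\ddot\gamma^i+2G^i(\gamma,\dot\gamma)=0$. Put $N^i_k=\partial G^i/\partial y^k$. The (nonlinear) \emph{parallel transport} along a curve $\gamma$ is defined by
\begin{equation}\label{transport}
\dot y^i=-N^i_k(\gamma,y)\dot\gamma^k .
\end{equation}
It is a positively homogeneous diffeomorphism between the punctured tangent spaces and it preserves $F$. If $F$ is reversible, it commutes with $y\mapsto-y$. If $F$ is Berwald, it is linear. We also need two standard facts about curvature.
\begin{itemize}
\item If $\K=0$, then the Riemann curvature $R^i_{\,k}$ vanishes, and so does the curvature $\frac13(\partial_{y^l}R^i_{\,k}-\partial_{y^k}R^i_{\,l})$ of \eqref{transport}. On a simply connected manifold, parallel transport is then independent of the path.
\item If $F^*(df)=1$, then the integral curves of $Y=\nabla f$ are geodesics. The flag curvatures with pole $Y$ are the corresponding sectional curvatures of the Riemannian metric $g_Y$; see \cite[Section 6.2]{ShL}.
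\end{itemize}

\subsection{Integral of distortion}
Let $d\m=\sigma(x)dx$ in local coordinates. The distortion is $\tau(y)=\log(\sqrt{\det g_y}/\sigma)$, and $\Sc$ is its derivative along geodesics. Equivalently,
\begin{equation}\label{Sformula}
\Sc(x,y)=N^i_i(x,y)-y^k\partial_{x^k}\log\sigma(x).
\end{equation}
By the proof of \cite[Lemma 2.3]{HKZ}, the integral of distortion is
\[
\mathscr L_\m(x):=\frac1n\int_{S_xM}e^{-\tau}d\nu_x=\sigma(x)\vol(B_xM)=\vol(\mathbb B^n)\frac{d\m}{d\m_{BH}}(x),
\]
where $d\nu_x$ is the induced Riemannian measure on $S_xM$. The next lemma was proved for Randers spaces by Ohta \cite{O} and may be known in general.

\begin{lemma}\label{BH}
If $\Sc=0$, then $\mathscr L_\m$ is constant, i.e., $d\m$ is a constant multiple of $d\m_{BH}$.
\end{lemma}

\begin{proof}
Differentiating \eqref{Sformula} in $y^k$ gives $\partial_{y^i}N^i_k=\partial_{x^k}\log\sigma$. Hence the right-hand side of \eqref{transport} has $y$-divergence $-\frac{d}{dt}\log\sigma(\gamma(t))$. Its flow maps unit balls onto unit balls, so $\sigma(\gamma(t))\vol(B_{\gamma(t)}M)$ is constant by Liouville's formula.
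\end{proof}

\subsection{Known facts on extremals}
We use the following results of \cite{HKZ}. The first is contained in Propositions 3.1(iii) and 4.1(iii) there, taken at $t=0$, together with Lemma 2.2. The second is Theorem 1.1(iii).

\begin{proposition}[\cite{HKZ}]\label{known}
In the setting of Theorem \ref{main}:
\begin{itemize}
\item[(i)] if there is an extremal at $x$, then $\lambda_F(x)=1$;
\item[(ii)] if $F$ is reversible and \eqref{V} holds, then {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent.
\end{itemize}
\end{proposition}

\section{Flat reversible surfaces (proof of Theorem \ref{rigid})}\label{surf}

In this section $(M,F)$ is a complete, simply connected, reversible Finsler surface with $\K=0$, and $x_0\in M$ is fixed. By the Cartan-Hadamard theorem, $\exp_{x_0}$ is bijective. Our goal is to find two independent functions which are affine along all geodesics.

\subsection{Parallel fields}
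Choose a regular parametrization $Y_\theta$, $\theta\in\R/2\pi\mathbb Z$, of $S_{x_0}M$ with $Y_{\theta+\pi}=-Y_\theta$. Extend each $Y_\theta$ to $M$ by parallel transport. At every $x$, the map $\theta\mapsto Y_\theta(x)$ is then a regular parametrization of $S_xM$, and $Y_{\theta+\pi}=-Y_\theta$.

The integral curves of $Y_\theta$ are complete unit speed geodesics, which we call \emph{$\theta$-lines}. Every unit speed geodesic is a $\theta$-line for some $\theta$. For a quantity depending on $(\theta,x)$, a prime denotes $\partial_\theta$ at fixed $x$.

\begin{lemma}\label{chart}
There are functions $w_\theta,f_\theta$ on $M$, smooth in $(\theta,x)$ and vanishing at $x_0$, with the following properties.
\begin{itemize}
\item[(i)] The map $(w,f)=(w_\theta,f_\theta)$ is a diffeomorphism of $M$ onto $I_\theta\times\R$, where $I_\theta$ is an open interval. In this chart $Y_\theta=\partial_f$ and $Y_\theta'=\partial_w$.
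\item[(ii)] There are smooth functions $b,s$ on the open set $\Omega=\{(\theta,w):w\in I_\theta\}$ such that
\begin{equation}\label{ode}
w'=-f+b(\theta,w),\qquad f'=s(\theta,w).
\end{equation}
\item[(iii)] Put $\kappa=\partial_ws$ and $dA=|dw_0\wedge df_0|$, and define $\mu(\theta,x)>0$ by $|dw_\theta\wedge df_\theta|=\mu\,dA$. For every $\omega\in T_x^*M$, the function $u(\theta)=\omega(Y_\theta(x))$ solves
\begin{equation}\label{jacobi}
(\mu u')'+\kappa\mu u=0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Write $Y=Y_\theta$. Since $Y$ is parallel, $\partial_kY^i=-N^i_k(Y)$. Differentiating in $\theta$ and using the symmetry and homogeneity of $\partial_{y^l}N^i_k$, we get
\[
Y^k\partial_kY'^i=-N^i_l(Y)Y'^l=Y'^k\partial_kY^i .
\]
Thus the frame $(Y,Y')$ commutes. Its dual coframe is closed, so it equals $(df,dw)$ for functions $f,w$ vanishing at $x_0$.

As $Y$ is complete and $Yf=1$, its flow identifies $M$ with $\{f=0\}\times\R$. The curve $\{f=0\}$ is therefore connected. Since $dw\ne0$ along it, $w$ maps it diffeomorphically onto an open interval. Together with $Yw=0$, this proves (i). The set $\Omega$ is open because $(\theta,x)\mapsto(\theta,w,f)$ is a local diffeomorphism.

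Write $Y''=-\kappa Y+cY'$. Differentiating the duality relations gives
\[
d(f')=\kappa\,dw,\qquad d(w')=-df-c\,dw .
\]
Hence $f'$ and $w'+f$ are constant along $\theta$-lines. This is \eqref{ode}, with $\kappa=\partial_ws$. Finally, $\mu'=-c\mu$ and $u''=-\kappa u+cu'$, which gives \eqref{jacobi}.
\end{proof}

We single out the direction $\theta=0$ and put
\[
z:=w_0,\qquad I:=I_0,\qquad \xi(\theta,x):=dz(Y_\theta(x)).
\]
The function $\xi$ solves \eqref{jacobi}. It is positive for $0<\theta<\pi$ and has simple zeros at $0$ and $\pi$, with $\xi'(0)=1$. Note also that $\mu(0)=\mu(\pi)=1$.

The second part of the next lemma takes the place of bounds on the Cartan tensor. It controls the geodesics which cross the $0$-lines at a small angle, however far out they do so.

\begin{lemma}\label{cross}
{\rm(i)} If $0<\theta<\pi$, then $z$ maps every $\theta$-line diffeomorphically onto $I$.

{\rm(ii)} For small $\theta\ne0$, parametrize the $\theta$-line $\{w_\theta=\bar w\}$ by $r=\theta f_\theta$. As $\theta\to0$, we have
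\[
z\longrightarrow\bar w+r,\qquad \theta f_0\longrightarrow r
\]
in $C^\infty$ on compact subsets of $\{(\bar w,r):\bar w\in I,\ \bar w+r\in I\}$.
\end{lemma}

\begin{proof}
(i) The derivative of $z$ along the line is $\xi>0$. Suppose that $z$ is not onto. Then the line contains points $x_k$ such that $|f_\theta(x_k)|\to\infty$ and $z(x_k)$ converges in $I$. These points leave every compact set, so $|f_0(x_k)|\to\infty$ as well.

Let $\theta_*\in\{0,\theta\}$. Choose a compact interval $L\subset I_{\theta_*}$ containing $0$ and all $w_{\theta_*}(x_k)$. The functions $b,s$ are bounded on some rectangle $[\theta_*-\epsilon,\theta_*+\epsilon]\times L\subset\Omega$. By \eqref{ode}, while the graph of $t\mapsto w_t(x_k)$ stays in this rectangle, its slope is $-f_{\theta_*}(x_k)+O(1)$. So this function has a zero which tends to $\theta_*$ as $k\to\infty$.

Now $w_t(x_k)=0$ means that $x_k$ lies on the $t$-line through $x_0$. Since $\exp_{x_0}$ is injective, any two such zeros are congruent modulo $\pi$. This contradicts $0<\theta<\pi$.

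(ii) For the point with parameters $(\bar w,r)$, put $W(t)=w_{t\theta}$ and $P(t)=\theta f_{t\theta}$, $0\le t\le1$. By \eqref{ode},
\[
\dot W=-P+\theta\, b(t\theta,W),\qquad \dot P=\theta^2s(t\theta,W),\qquad W(1)=\bar w,\quad P(1)=r .
\]
This problem depends smoothly on $\theta$, including at $\theta=0$. For $\theta=0$ its solution is $W=\bar w+(1-t)r\in I$, $P=r$. Since $z=W(0)$ and $\theta f_0=P(0)$, the claim follows from smooth dependence on parameters.
\end{proof}

Part (i), continuity and the monotonicity of $z$ along lines have the following consequence. If $L\subset I$ is compact, then the lines of a compact family of $\theta$-lines with $0<\theta<\pi$ meet $\{z\in L\}$ inside one compact subset of $M$.

\subsection{An energy identity}
For $u\in C_0^\infty(\R)$ let
\[
Hu(f)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{u(t)}{f-t}\,dt,\qquad \Lambda u=H(\partial_fu).
\]
The Hilbert transform $H$ is an isometry of $L^2(\R)$. The operator $\Lambda=|\partial_f|$ commutes with translations and reflections, and it is homogeneous of degree one under dilations. Since $H(fu)=fHu-\frac1\pi\int u$, we also have
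\begin{equation}\label{comm}
\Lambda(fu)=f\Lambda u+Hu .
\end{equation}
For a function $\varphi$ on $M$, let $\Lambda_\theta\varphi$ be the result of applying $\Lambda$ along each $\theta$-line. For $x\in M$ define
\[
Q_x(u):=\int_0^\pi(u'^2-\kappa u^2)\,\mu\,d\theta ,
\]
with $\kappa$ and $\mu$ evaluated at $(\theta,x)$. If $u=\omega(Y_\theta(x))$ for a covector $\omega$, then \eqref{jacobi} and $u(\theta+\pi)=-u(\theta)$ give
\begin{equation}\label{null}
Q_x(u)=[\mu uu']_0^\pi=0 .
\end{equation}

\begin{lemma}\label{pestov}
Let $\varphi\in C_0^\infty(M)$ and $a(\theta,x)=\Lambda_\theta\varphi(x)$. Then $a$ is smooth, $a(\pi,x)=a(0,x)$, the function $x\mapsto Q_x(a)$ is integrable, and
\[
\int_MQ_x(a)\,dA=0 .
\]
\end{lemma}

\begin{proof}
Smoothness is clear. The $\pi$-lines are the reversed $0$-lines, so $a(\pi,x)=a(0,x)$.

In the coordinates $(\theta,w,f)$, the prime is the vector field
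\[
D=\partial_\theta+(b-f)\partial_w+s\,\partial_f .
\]
We have $D\varphi=0$, and $b,s$ do not depend on $f$. Hence \eqref{comm} gives $0=\Lambda D\varphi=D\Lambda\varphi-H\partial_w\varphi$. In other words,
\[
a=H\partial_f\varphi,\qquad a'=H\partial_w\varphi .
\]
For $\theta\in[0,\pi]$, these functions vanish when $(\theta,w)$ lies outside a compact subset of $\Omega$. On this subset $\kappa$ is bounded. This gives integrability and justifies Fubini's theorem. Since $\kappa$ does not depend on $f$ and $H$ is an isometry,
\begin{align*}
\int_MQ_x(a)\,dA&=\int_0^\pi\!\!\iint\big((H\partial_w\varphi)^2-\kappa(H\partial_f\varphi)^2\big)\,df\,dw\,d\theta\\
&=\int_0^\pi\!\!\iint\big((\partial_w\varphi)^2-\kappa(\partial_f\varphi)^2\big)\,df\,dw\,d\theta=\int_MQ_x\big(d\varphi(Y_\theta)\big)\,dA .
\end{align*}
The last integrand vanishes by \eqref{null}.
\end{proof}

Next we split $Q_x(a)$ into a square and a boundary term. If $z(x)\ne0$, there is a unique $\vartheta=\vartheta(x)\in(0,\pi)$ such that $x$ lies on the $\vartheta$-line through $x_0$. Let $\eta(\theta)=\omega(Y_\theta(x))$, where the covector $\omega$ is determined by $\eta(0)=1$ and $\eta(\vartheta)=0$.

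\begin{lemma}\label{square}
Let $z(x)\ne0$, and let $a\in C^\infty([0,\pi])$ satisfy $a(0)=a(\pi)$. Put $v=a-a(0)|\eta|$. Then
\[
\int_0^\pi\xi^2\big((v/\xi)'\big)^2\mu\,d\theta=Q_x(a)+4\,a(0)\,\frac{a(\vartheta)}{\xi(\vartheta)} .
\]
\end{lemma}

\begin{proof}
The function $v$ is continuous, piecewise smooth, and vanishes at $0$ and $\pi$. By \eqref{jacobi},
\[
(v'^2-\kappa v^2)\mu=\xi^2\big((v/\xi)'\big)^2\mu+\big(\mu v^2\xi'/\xi\big)' .
\]
So the left-hand side of the statement equals $Q_x(v)$.

We have $Q_x(|\eta|)=0$ by \eqref{null}. Moreover, $\eta>0$ on $[0,\vartheta)$ and $\eta<0$ on $(\vartheta,\pi]$. Integrating by parts on these two intervals, we find for the associated bilinear form
\[
Q_x(v,|\eta|)=2\mu(\vartheta)\eta'(\vartheta)a(\vartheta).
\]
The Wronskian $\mu(\xi\eta'-\xi'\eta)$ is constant and equals $-1$ at $\theta=0$. Thus $\mu(\vartheta)\eta'(\vartheta)=-1/\xi(\vartheta)$. It remains to expand $Q_x(a)=Q_x(v+a(0)|\eta|)$.
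\end{proof}

\subsection{Affine functions}

\begin{proposition}\label{key}
Let $\nu\in C_0^\infty(\R)$ be supported in a component of $I\setminus\{0\}$. Then for every $x\in M$ the quotient
\[
\frac{\Lambda_\theta(\nu\circ z)(x)}{\xi(\theta,x)}
\]
does not depend on $\theta\in(0,\pi)$.
\end{proposition}

\begin{proof}
By Lemma \ref{cross}(i), $a:=\Lambda_\theta(\nu\circ z)$ is well defined and smooth on $(0,\pi)\times M$. Below, $N$ is a large integer and $C$ denotes constants independent of $N$.

\smallskip
\emph{Step 1: the cut-off.} Fix an even $\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[-1,1]$, and set
\[
\chi_N(f)=\frac1N\int_N^{2N}\chi(e^{-t}f)\,dt .
\]
Then $\chi_N\in C_0^\infty(\R)$, $\chi_N=1$ on $[-e^N,e^N]$, and
\begin{equation}\label{symbol}
|f^j\partial_f^j\chi_N|\le C,\qquad j=0,1,2 .
\end{equation}
Furthermore,
\[
\Lambda\chi_N(f)=\frac1N\int_N^{2N}e^{-t}(\Lambda\chi)(e^{-t}f)\,dt=\frac{(H\chi)(e^{-N}f)-(H\chi)(e^{-2N}f)}{Nf}.
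\]
The function $H\chi$ is smooth, odd and $O(1/|f|)$ at infinity, so $\int|H\chi(f)|\,df/|f|<\infty$. This integral is invariant under dilations. Therefore
\begin{equation}\label{L1}
\|\Lambda\chi_N\|_{L^1(\R)}\le C/N,\qquad \|\Lambda\chi_N\|_{L^\infty(\R)}\to0 .
\end{equation}
Put $\varphi_N=\nu(z)\chi_N(f_0)\in C_0^\infty(M)$ and $a_N=\Lambda_\theta\varphi_N$. Then
\begin{equation}\label{a0}
a_N(0,\cdot)=\nu(z)\,(\Lambda\chi_N)(f_0).
\end{equation}

\smallskip
\emph{Step 2: a uniform bound.} We claim that
\begin{equation}\label{bound}
\left|\frac{a_N(\vartheta(x),x)}{\xi(\vartheta(x),x)}\right|\le C\qquad\text{for all }x\in\Sigma:=\{z\in\supp\nu\}.
\end{equation}
Let $r$ be any affine parameter on the line through $x_0$ and $x$. By homogeneity, the quotient equals $\Lambda\varphi_N/|\partial_rz|$, with $\Lambda$ taken in the variable $r$. So it suffices to choose $r$ on each $\theta$-line through $x_0$, $\theta\notin\pi\mathbb Z$, such that the following hold uniformly in $\theta$ and $N$: on the part of the line in $\Sigma$, the parameter $r$ is bounded and $|\partial_rz|$ is bounded below by a positive constant; and $\varphi_N$ is bounded in $C^2$ as a function of $r$.

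Let $L\subset I\setminus\{0\}$ be a compact interval containing $\supp\nu$ in its interior. For $0<|\theta|\le\epsilon$, with $\epsilon$ small, take $r=\theta f_\theta$ and apply Lemma \ref{cross}(ii) with $\bar w=0$. The values of $z$ at the two endpoints of $L$ lie on opposite sides of $\supp\nu$. Since $z$ is monotone, the line meets $\Sigma$ only where $r\in L$. On $L$ we have $\partial_rz\ge\frac12$, and $\theta f_0$ is bounded in $C^2$ and bounded away from zero. Thus $\partial_rf_0/f_0$ and $\partial_r^2f_0/f_0$ are bounded, and \eqref{symbol} gives the $C^2$-bound for $\varphi_N$.

A $(\theta+\pi)$-line is a reversed $\theta$-line, so only $\theta\in[\epsilon,\pi-\epsilon]$ remains. These lines meet $\Sigma$ inside one compact set, on which $\chi_N(f_0)=1$ for large $N$. For them $r=f_\theta$ works. This proves \eqref{bound}.

\smallskip
\emph{Step 3: the limit.} Put $v_N=a_N-a_N(0,\cdot)|\eta|$, and integrate the identity of Lemma \ref{square} over the set $\{z\ne0\}$, which has full measure. By Lemma \ref{pestov} and \eqref{L1}--\eqref{bound},
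\[
\int_M\int_0^\pi\xi^2\big((v_N/\xi)'\big)^2\mu\,d\theta\,dA\le C\|\nu\|_{L^1}\|\Lambda\chi_N\|_{L^1}\le\frac CN .
\]
On each compact subset of $(0,\pi)\times M$ we have $a_N=a$ for large $N$. Also $a_N(0,\cdot)\to0$. Hence $(v_N/\xi)'\to(a/\xi)'$ almost everywhere. By Fatou's lemma $(a/\xi)'=0$ almost everywhere, and by continuity this holds on all of $(0,\pi)\times M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We work on the universal cover. Fix $x\in M$ and put $\bar z=z(x)$. For $0<\theta<\pi$, Lemma \ref{cross}(i) lets us write $f_\theta=T_\theta(z)$ along the $\theta$-line through $x$. Here $T_\theta:I\to\R$ is a diffeomorphism whose derivative satisfies $\dot T_\theta(\bar z)=1/\xi(\theta,x)$. If $\bar z\notin\supp\nu$, an integration by parts gives
\[
\frac{\Lambda_\theta(\nu\circ z)(x)}{\xi(\theta,x)}=-\frac1\pi\int_I\nu(t)\,\frac{\dot T_\theta(\bar z)\,\dot T_\theta(t)}{(T_\theta(t)-T_\theta(\bar z))^2}\,dt .
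\]
By Proposition \ref{key}, the kernel in this integral is independent of $\theta$ for $t\ne0,\bar z$, and by continuity for all $t\ne\bar z$.

Let $\theta\to0^+$. Then $w_\theta(x)\to\bar z$, so Lemma \ref{cross}(ii) gives $\theta T_\theta(t)\to t-\bar z$ in $C^1_{\rm loc}(I)$. The kernel is therefore $(t-\bar z)^{-2}$ for every $\theta\in(0,\pi)$. It follows that
\[
\frac{\dot T_\theta(\bar z)}{T_\theta(t)-T_\theta(\bar z)}-\frac1{t-\bar z}
\]
has zero derivative for $t\ne\bar z$. It extends continuously across $\bar z$, so it equals a constant $k$ on $I$. If $k\ne0$, then $T_\theta$ omits the value $T_\theta(\bar z)+\dot T_\theta(\bar z)/k$, which is impossible. Thus $k=0$ and $T_\theta$ is affine.

Since $z$ is constant on the $0$-lines and $F$ is reversible, $z=w_0$ is affine along every geodesic. The choice of the direction $\theta=0$ was arbitrary, so the same is true of $w_{\pi/2}$. The map $\Psi=(w_0,w_{\pi/2})$ is a local diffeomorphism, and $\Psi\circ\exp_{x_0}=d\Psi_{x_0}$. Hence $\Psi:M\to\R^2$ is a global chart in which $G^i=0$. In this chart the parallel transport \eqref{transport} is the identity. As it preserves $F$, the metric does not depend on the base point.
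\end{proof}

\section{Existence of extremals (proof of Theorem \ref{main})}\label{extr}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Suppose first that $F$ is reversible. Then $\Sc(x,-y)=-\Sc(x,y)$ by \eqref{Sformula}, so $\Sc\le0$ forces $\Sc=0$. By Lemma \ref{BH}, condition \eqref{V} holds at every point. Proposition \ref{known}(ii) then shows that (a), (b) and (c) are equivalent.

It remains to note that $F$ is reversible in each of the relevant cases. This is part of (c). By Proposition \ref{known}(i), it follows from (b), and also from (a) combined with \eqref{R}.

(ii) Clearly (d) implies (c). If $n=2$ and (c) holds, then $(M,F)$ is a reversible Minkowski plane by Theorem \ref{rigid}. Its Busemann-Hausdorff measure is a constant multiple of the Lebesgue measure.

(iii) Let $F$ be as in Theorem \ref{example}, with $d\m=d\m_{BH}=dx$ and $x_0=\mathbf 0$. This is a Cartan-Hadamard manifold with $\K=\Sc=0$. For a radial function $u$, Theorem \ref{example}(iii) gives $F^*(\pm du)=|\nabla u|$, the Euclidean norm of the Euclidean gradient. So the extremals of \eqref{eucl} are extremals at $\mathbf 0$, and (a) holds. Since $F$ is not reversible, (c) and (d) fail, and so does (b) by part (i).
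\end{proof}

\begin{remark}
A reversible metric with $\Sc\ge0$ also has $\Sc=0$. By Lemma \ref{BH}, the hypothesis on $\mathscr L_\m$ in the non-negatively curved result \cite[Theorem 1.3(ii)]{HKZ} is therefore automatic as well.
\end{remark}

A positive answer to the following question would extend Theorem \ref{main}(ii) to all dimensions.

\medskip
\noindent\textbf{Problem.} \emph{Let $n\ge3$. Is every complete reversible $n$-dimensional Finsler manifold with $\K=0$ and $\Sc_{BH}=0$ locally Minkowskian?}

\section{Appendix: complete metrics with $\K=\Sc_{BH}=0$ (proof of Theorem \ref{example})}

\subsection{The metric}
The norm $h(x,\cdot)$ satisfies $h(x,b)\le|b|/\sqrt{1+|x|^2}$. Hence $b\mapsto h(x,b)Ax$ is $\frac14$-Lipschitz, and $b\mapsto b+h(x,b)Ax$ is a positively homogeneous analytic diffeomorphism of $\R^n\setminus\{0\}$. So \eqref{defF} defines a positively homogeneous function $F$, analytic off the zero section, with
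\begin{equation}\label{bilip}
\tfrac45|y|\le F(x,y)\le\tfrac43|y| .
\end{equation}
We write $g_y$ for the $y$-Hessian of $F^2/2$. Its positivity is proved below.

Fix a unit vector $e\in\R^n$ and decompose $a\in\R^n$ as $a=te+w$ with $w\perp e$. Put
\[
\beta=\sqrt{1+|w|^2},\qquad \psi=\arctan\frac t\beta=\arcsin\frac{\la a,e\ra}{\sqrt{1+|a|^2}},\qquad \delta=1+\frac{\la e,Aw\ra}{\beta},
\]
and define
\[
\Phi=\Phi_e:\R^n\to\R^n,\qquad \Phi(a)=\exp(\psi A)\,a .
\]
The functions $\beta$ and $\delta$ do not depend on $t$, and $\frac34\le\delta\le\frac54$. We have
\[
d\Phi(u)=\exp(\psi A)\big(u+d\psi(u)Aa\big),\qquad d\psi(Aa)=\frac{\la Aa,e\ra}\beta=\delta-1 .
\]
Thus $\det d\Phi=\delta>0$. Since $|\Phi(a)|=|a|$, the map $\Phi$ is proper, and hence a diffeomorphism. Set
\[
Y_e=\Phi_*\partial_t,\qquad f_e=t\circ\Phi^{-1}.
\]

We have $\partial_t\psi=\beta/(1+|a|^2)=h(a,e)$, and $h$ is invariant under rotations. So at $x=\Phi(a)$,
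\[
Y_e(x)=b+h(x,b)Ax,\qquad b=\exp(\psi A)e .
\]
In particular $F(Y_e)=1$. Every $F$-unit vector arises in this way. Indeed, given $x$ and a Euclidean unit vector $b$, take
\[
\psi=\arcsin\frac{\la x,b\ra}{\sqrt{1+|x|^2}},\qquad a=\exp(-\psi A)x,\qquad e=\exp(-\psi A)b .
\]

\subsection{Convexity and curvatures}
Let $\partial_v$ denote the derivative with respect to $e$ in a direction $v\perp e$. At fixed $a$ we have $\partial_v\psi=\la w,v\ra/\beta$. Since $d\Phi(Aa)=\delta\exp(\psi A)Aa$, it follows that
\[
\partial_v\Phi=d\Phi(Z_v),\qquad Z_v=\frac{\la w,v\ra}{\beta\delta}\,Aa .
\]
At fixed $x$ we therefore obtain
\begin{align}
\partial_vY_e&=\Phi_*E_v,\qquad\text{where } E_v:=v+[\partial_t,Z_v]=v+\frac{\la w,v\ra}{\beta\delta}\,Ae,\label{E}\\
\partial_vf_e&=\la a,v\ra-\la Z_v,e\ra=\frac{\la w,v\ra}{\delta}.\label{fv}
\end{align}
Note that $E_v\perp e$ and $|E_v-v|\le|v|/3$, so the vectors $E_v$ span $e^\perp$. Thus $df_e$ annihilates the tangent space of the indicatrix at $Y_e$, while $df_e(Y_e)=1$. This means that
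\[
\partial_y(F^2/2)(x,Y_e)=g_{Y_e}(Y_e,\cdot)=df_e .
\]
Differentiating in $e$ gives $g_{Y_e}(\partial_vY_e,\cdot)=d(\partial_vf_e)$. By \eqref{E} and \eqref{fv}, the tensor $\hat g=\Phi^*g_{Y_e}$ is determined by
\begin{equation}\label{ghat}
\hat g(\partial_t,\cdot)=dt,\qquad \hat g(E_v,\cdot)=d\big(\la w,v\ra/\delta\big).
\end{equation}

The differential of $w\mapsto w/\beta$ has norm at most $1/\beta$, so $|w|\,|d\delta|\le\frac14$. Hence
\[
\delta\,\hat g(E_v,E_v)=\la E_v,v\ra-\la w,v\ra\frac{d\delta(E_v)}{\delta}\ge\Big(\frac23-\frac13\cdot\frac43\Big)|v|^2=\frac29|v|^2 .
\]
So $\hat g$ is positive definite and $F$ is a Finsler metric. It is forward and backward complete by \eqref{bilip}.

None of the coefficients in \eqref{ghat} depends on $t$. Thus $\hat g=dt^2+\bar g$ is the Riemannian product of a line with a metric $\bar g$ on $e^\perp$, and its sectional curvature vanishes on all planes containing $\partial_t$. Since $Y_e=\nabla f_e$ has unit length, its integral curves are geodesics and $\K(Y_e,\cdot)=0$. The distortion of the Lebesgue measure is
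\[
\tau(Y_e)=\log\big(\sqrt{\det\bar g}\,/\delta\big),
\]
which is independent of $t$. Hence $\Sc(Y_e)=0$. As the $Y_e$ exhaust the unit vectors, $\K=0$ and $\Sc=0$. By Lemma \ref{BH}, $dx$ is a constant multiple of $d\m_{BH}$. The constant is $1$ because $F(\mathbf 0,y)=|y|$. This proves (i).

\subsection{Distance and reversibility}
For $x\ne\mathbf 0$, the skew-symmetry of $A$ gives
\begin{equation}\label{radial}
d|x|\big(b+h(x,b)Ax\big)=\la x/|x|,b\ra .
\end{equation}
Hence $F^*(\pm d|x|)=1$, and so $\rho_{\mathbf 0}(x)\ge|x|$. The unit speed curves
\[
t\mapsto\Phi_e(te)=t\exp\big((\arctan t)A\big)e
\]
start at $\mathbf 0$, and one of them reaches $x$ at time $|x|$. This proves (iii).

Finally, let $Ax\ne0$ and $u=x/|x|$. By \eqref{radial}, the only $F$-unit vectors at $x$ on which $d|x|$ equals $1$ and $-1$ are $u+h(x,u)Ax$ and $-u+h(x,u)Ax$, respectively. They are not opposite, so $F(x,\cdot)$ is not reversible. In particular it is not linearly isometric to the Euclidean norm $F(\mathbf 0,\cdot)$, and $F$ is not Berwald. This proves (ii). \qed

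\end{document}
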